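# Rank-one gradients and the Poisson structures compatible with the Grassmannian cluster algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Shapiro, Stolin and Vainshtein identified the Poisson brackets compatible with the cluster structure on the open Schubert cell of the Grassmannian. Up to scale, they are the Poisson homogeneous structures for the R-matrices $R_0+S\pi_0$. We give a short proof from the definitions. The ratios of diagonally adjacent initial cluster variables have gradients of rank one, and the zero patterns of these gradients reduce the R-matrix bracket to two terms. Both directions of the theorem follow from the resulting formula.

## 1. The theorem

We work over $\mathbb R$ or $\mathbb C$. Fix $1\le k<n$ and put $m=n-k$. Write $[a,b]=\{a,\dots,b\}$ (empty if $b<a$), $[b]=[1,b]$ and $[s]_+=\max(s,0)$.

A point of the Grassmannian $G_k(n)$ is the row space of a $k\times n$ matrix $X$ of rank $k$. Its Plücker coordinates are denoted $\Delta_I$, and $SL_n$ acts by $X\mapsto XA$.

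### The cluster structure

For $0\le i\le k$ and $1\le j\le m+1$ put
$$
I_{ij}=[i+1,k]\cup[k+j,\,k+i+j-1]\pmod n,\qquad x_{ij}=\Delta_{I_{ij}}/\Delta_{[k]} .
$$
These are the sets of [GSSV, (4.2)], with the two cases there merged by reading indices modulo $n$. Note that $x_{0j}=x_{i,m+1}=1$.

The initial extended cluster consists of the $x_v$ with $v\in V=[k]\times[m]$. These are birational coordinates on $G_k(n)$. Indeed, on the open cell $X=[\mathbf 1_k\ Y]$, the function $x_{ij}$ is, up to sign, the largest contiguous minor of $Y$ with lower left corner $y_{ij}$. It is linear in $y_{ij}$ with coefficient $\pm x_{i-1,j+1}$, so one can solve successively for the entries of $Y$.

The mutable indices form the set $M=[k-1]\times[2,m]$. The quiver on $V$ has arrows
$$(i,j)\to(i,j+1),\qquad (i+1,j)\to(i,j),\qquad (i,j)\to(i+1,j-1).$$
For $u\in M$ and $v\in V$, let $B_{uv}$ be $1$ if $u\to v$, $-1$ if $v\to u$, and $0$ otherwise. Mutation at $w\in M$ replaces $x_w$ by $x'_w$ and $B$ by $B'$, where
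$$
x_wx'_w=\prod_v x_v^{[B_{wv}]_+}+\prod_v x_v^{[-B_{wv}]_+},
$$
$$
B'_{uv}=\begin{cases}-B_{uv}&\text{if } w\in\{u,v\},\\ B_{uv}+[B_{uw}]_+B_{wv}+B_{uw}[-B_{wv}]_+&\text{otherwise.}\end{cases}
$$
The $M\times M$ block of $B$ stays skew-symmetric. In every seed we put $\tau_u=\prod_v x_v^{B_{uv}}$ for $u\in M$.

A *bracket* is an operation $\{f,g\}=\pi(df,dg)$, where $\pi$ is a bivector field that is either rational or smooth on all of $G_k(n)$. In both cases it suffices to check identities on a dense open set. We write
$$\langle f,g\rangle=\frac{\{f,g\}}{fg}.$$
This expression is skew-symmetric and turns products in either argument into sums.

A family of functions is *log-canonical* if $\langle f,g\rangle$ is constant for all its members $f,g$. A bracket is *compatible* if every extended cluster obtained by mutations is log-canonical. A compatible bracket has constant coefficients in the local coordinates $\log x_v$, so it satisfies the Jacobi identity automatically.

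### R-matrix brackets

Let $\mathfrak h\subset\mathfrak{sl}_n$ be the traceless diagonal matrices and $\pi_0$ the projection onto $\mathfrak h$. Define $R_0$ by $R_0(\xi)_{pq}=\operatorname{sgn}(q-p)\,\xi_{pq}$. Throughout, $S$ is an operator on $\mathfrak h$ that is skew-symmetric for the trace form, and $R_S=R_0+S\pi_0$.

A skew-symmetric operator $R$ on $\mathfrak{sl}_n$ defines the Sklyanin bracket on $SL_n$,
$$
\tfrac12\operatorname{Tr}\big(R(\nabla' f)\,\nabla' g\big)-\tfrac12\operatorname{Tr}\big(R(\nabla f)\,\nabla g\big).
$$
Here $\nabla f,\nabla' f\in\mathfrak{sl}_n$, and $\operatorname{Tr}(\nabla f\,\xi)$ and $\operatorname{Tr}(\nabla' f\,\xi)$ are the derivatives at $s=0$ of $f(e^{s\xi}A)$ and $f(Ae^{s\xi})$. A bracket defined on all of $G_k(n)$ is *homogeneous for $R$* if the action map $G_k(n)\times SL_n\to G_k(n)$ preserves brackets.

For a function $f$ on $G_k(n)$, define its gradient $Df\in\mathfrak{sl}_n$ by
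$$\operatorname{Tr}\big(Df(X)\,\xi\big)=\tfrac{d}{ds}f(Xe^{s\xi})\big|_{s=0}\qquad(\xi\in\mathfrak{sl}_n).$$
For a scalar $\lambda$ put
$$
\{f,g\}_{\lambda,S}=\tfrac12\operatorname{Tr}\big((\lambda R_0+S\pi_0)(Df)\,Dg\big).
$$

> **Theorem.**
>
> **(A)** For every $S$, the bracket $\{\,,\}_{1,S}$ is the unique Poisson structure on $G_k(n)$ that is homogeneous for $R_S$.
>
> **(B)** The compatible Poisson brackets are exactly the brackets $\{\,,\}_{\lambda,S}$. If $2\le k\le n-2$, the pair $(\lambda,S)$ is determined by the bracket. If $k=1$ or $k=n-1$, one can always take $\lambda=1$.

Since $\{\,,\}_{\lambda,S}=\lambda\{\,,\}_{1,S/\lambda}$ for $\lambda\ne0$, this is the main theorem of [GSSV] (Theorems 1.1 and 4.3 there): the homogeneous structure for any $R_S$ is compatible, and up to a scalar multiple all compatible brackets arise in this way. Two points of the original wording need care.

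1. "Up to a scalar multiple" must include the limiting case $\lambda=0$. If $2\le k\le n-2$ and $S\ne0$, then by (B) the bracket $\{\,,\}_{0,S}$ is nonzero, compatible, and not proportional to any $\{\,,\}_{1,S'}$. By (B), the brackets with $\lambda=0$ are the only exceptions to the literal wording. The analogous case on simple groups is noted in [ES].
2. The definition in [GSSV] asks for the constants $\langle x_u,x_v\rangle$ to be integers. Since $S$ is arbitrary, arbitrary constants must be allowed. The remark at the end of Section 5 identifies the brackets with integer constants.

## 2. Earlier proofs and what is new

The proof in [GSSV] twists the standard bracket by a torus action. It imports four results:

- the compatibility of the standard bracket, quoted from [GSV09, Theorem 5.4], where it is proved using planar networks, the Poisson property of Postnikov's boundary measurement map, and face weights;
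- the general theory of compatible brackets, nondegenerate $\tau$-coordinates and toric actions from [GSV03];
- the full rank and irreducibility of the exchange matrix [GSV03, §3.3];
- the uniqueness of the homogeneous structure, for which it refers to Drinfeld.

The compatibility of the standard bracket goes back to [GSV03]. It also fits into the much more general theory of Poisson nilpotent algebras [GY], and it has quantum counterparts [GLS, GL]. The most recent classification of this type that I know, by Eisner and Stella [ES, Theorem 9.1], concerns simple groups. It takes full rank, a description of the toric action, and the compatibility of one R-matrix bracket as hypotheses.

The contribution of this paper is the proof, which uses none of these results. Its new step is Section 3, where the brackets of the ratios $x_{ij}/x_{i-1,j+1}$ are read directly from the R-matrix, for all $(\lambda,S)$ at once. This needs no networks, no formula for the brackets of matrix entries or of minors, and no determinantal identity other than Cramer's rule. The same ratios give the converse, with no rank computation and no theory of toric actions.

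Several ingredients are known. The ratios are classical versions of Cauchon's variables for quantum matrices [C], and the case $S=0$ of formula (2) below is the Poisson analogue of their commutation relations. The double sum in its proof is a linking number on a circle; compare Sun's swapping algebra description of these brackets [Su]. The two lemmas of Section 4 are standard, and I prove them so that no step rests on a citation.

## 3. The computation

For $(i,j)\in V$ put
$$
t_{ij}=\frac{x_{ij}}{x_{i-1,j+1}},\qquad h_{ij}=E_{k+j,k+j}-E_{ii}\in\mathfrak h,
$$
where the $E_{pq}$ are the matrix units. Then $x_{ij}=t_{ij}\,t_{i-1,j+1}\,t_{i-2,j+2}\cdots$, so the $x$'s and the $t$'s are Laurent monomials in each other. In the initial seed, for $(a,b)\in M$,
$$
\tau_{ab}=\frac{x_{a+1,b-1}\,x_{a,b+1}\,x_{a-1,b}}{x_{a-1,b+1}\,x_{a,b-1}\,x_{a+1,b}}
=\frac{t_{ab}\;t_{a+1,b-1}}{t_{a+1,b}\;t_{a,b-1}}. \tag{1}
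$$
In this section $X$ is a point at which all the $\Delta_{I_{ij}}$ are nonzero.

**Lemma 1.** *We have $Dt_{ij}/t_{ij}=c\,r$, where $c$ is a column vector with $Xc=0$ and $r$ is a vector in the row space of $X$. The diagonal part of $cr$ is $h_{ij}$. With indices read modulo $n$, the entries of $r$ and $c$ have the following pattern:*
$$
\begin{array}{c|cccccc}
 & i & [i+1,k] & [k+1,k+j-1] & k+j & [k+j+1,k+i+j-1] & [k+i+j,n+i-1]\\ \hline
r & * & 0 & * & 1 & 0 & *\\
c & * & * & 0 & 1 & * & 0
\end{array}
$$

*Proof.* The six index sets in the table partition $[i,n+i-1]$. Let $K$ be the union of the second and the fifth. Then
$$I_{ij}=K\sqcup\{k+j\},\qquad I_{i-1,j+1}=K\sqcup\{i\}.$$
The columns of $X$ indexed by $K\cup\{k+j\}$ form a basis, so exactly one vector $r$ in the row space has the displayed pattern. The columns indexed by $K\cup\{i\}$ also form a basis, so exactly one $c\in\ker X$ has the displayed pattern. Cramer's rule gives $c_i=\pm t_{ij}$. From $0=rc=r_ic_i+1$ we get $r_ic_i=-1$, so the diagonal part of $cr$ is $h_{ij}$.

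Now replace $X$ by $Xe^{s\xi}$ and differentiate $Xe^{s\xi}c(s)=0$ at $s=0$. This gives $X(\xi c+\dot c)=0$, hence $r(\xi c+\dot c)=0$. Since $\dot c$ is supported on $K\cup\{i\}$ and $r$ vanishes on $K$,
$$
\operatorname{Tr}(cr\,\xi)=r\xi c=-r_i\dot c_i=\dot c_i/c_i=\dot t_{ij}/t_{ij}.\qquad\square
$$

**Proposition 2.** *For all $(i,j),(a,b)\in V$,*
$$
2\langle t_{ij},t_{ab}\rangle_{\lambda,S}
=\lambda\big(\delta_{ia}\operatorname{sgn}(b-j)+\operatorname{sgn}(i-a)\,\delta_{jb}\big)+\operatorname{Tr}\big(S(h_{ij})\,h_{ab}\big). \tag{2}
$$

*Proof.* Both sides are skew-symmetric, so we may assume $i+j\le a+b$. The coefficient of $\lambda$ on the right then equals $\delta_{ia}-\delta_{jb}$.

Let $cr$ and $c'r'$ be the matrices of Lemma 1 for $t_{ij}$ and $t_{ab}$. Their diagonal parts give the term with $S$. The coefficient of $\lambda$ on the left is
$$
\operatorname{Tr}\big(R_0(cr)\,c'r'\big)=\sum_{q=1}^n\beta_q\sum_{p=1}^n\operatorname{sgn}(q-p)\,\alpha_p,
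\qquad \alpha_p=c_pr'_p,\quad \beta_q=r_qc'_q .
$$
Lemma 1 gives three facts.

- **(a)** $\sum_p\alpha_p=r'c=0$.
- **(b)** $\alpha_p=0$ for $p\notin[i,k+b]$. Modulo $n$, these indices form the interval $[k+b+1,n+i-1]$. The vector $r'$ vanishes on $[k+b+1,k+a+b-1]$, and $c$ vanishes on $[k+i+j,n+i-1]$. These two intervals cover it because $i+j\le a+b$.
- **(c)** $\beta_q=0$ for $i<q<k+b$, because $r$ vanishes on $[i+1,k]$ and $c'$ vanishes on $[k+1,k+b-1]$.

By (a) and (b), the inner sum is $0$ for $q\notin[i,k+b]$. It is $\alpha_i$ for $q=i$ and $-\alpha_{k+b}$ for $q=k+b$. By (c), the remaining $q$ contribute nothing. Finally, $\alpha_p\beta_p=(c_pr_p)(c'_pr'_p)=(h_{ij})_{pp}(h_{ab})_{pp}$. The double sum therefore equals
$$
\alpha_i\beta_i-\alpha_{k+b}\beta_{k+b}=\delta_{ia}-\delta_{jb}.\qquad\square
$$

## 4. Two standard lemmas

The first is the compatibility criterion of [GSV03, Theorem 1.4]; see also [BZ, Proposition 3.4].

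**Lemma 3.** *A bracket is compatible if and only if the initial extended cluster is log-canonical and, for some constant $\lambda$, the initial seed satisfies*
$$
\langle x_v,\tau_u\rangle=\lambda\,\delta_{uv}\qquad(v\in V,\ u\in M). \tag{3}
$$

*Proof.* In any seed, $x'_w=N(1+\tau_w)$ with $N=x_w^{-1}\prod_v x_v^{[-B_{wv}]_+}$. Put $\rho=\tau_w/(1+\tau_w)$. Then
$$
\langle x_v,x'_w\rangle=\langle x_v,N\rangle+\rho\,\langle x_v,\tau_w\rangle\qquad(v\ne w). \tag{4}
$$

Suppose the bracket is compatible. In the initial seed $\rho$ is not constant, while the three expressions $\langle\,,\rangle$ in (4) are. Hence $\langle x_v,\tau_w\rangle=0$ for $v\neq w$. Put $\lambda_w=\langle x_w,\tau_w\rangle$. Then $\langle\tau_u,\tau_w\rangle=B_{uw}\lambda_w$, and skew-symmetry gives $\lambda_u=\lambda_w$ whenever $B_{uw}\ne0$. The quiver restricted to $M$ is connected, so (3) holds. If $M$ is empty, (3) holds for every $\lambda$.

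Conversely, suppose that some seed is log-canonical and satisfies (3). It suffices to show that its mutation at $w$ has the same two properties. It is log-canonical by (4). The mutation rules give
$$
\tau'_w=\tau_w^{-1},\qquad \tau'_u=\tau_u\,\tau_w^{[B_{uw}]_+}(1+\tau_w)^{-B_{uw}}\quad(u\ne w).
$$
For $v\ne w$ we have $\{x_v,\tau_w\}=0$, so $\langle x_v,\tau'_u\rangle=\lambda\delta_{uv}$ for all $u\in M$.

It remains to treat $x'_w$. Put $\kappa_v=[-B_{wv}]_++\rho B_{wv}$. Then, using $B_{uw}=-B_{wu}$,
$$
d\log x'_w=-d\log x_w+\sum_{v\ne w}\kappa_v\,d\log x_v,\qquad
d\log\tau'_u=d\log\tau_u+\kappa_u\,d\log\tau_w\quad(u\ne w).
$$
So $\langle x'_w,\tau'_w\rangle=\lambda$, and $\langle x'_w,\tau'_u\rangle=\lambda\kappa_u-\kappa_u\lambda=0$ for $u\ne w$. $\square$

**Lemma 4.** *The bracket $\{\,,\}_{\lambda,S}$ is homogeneous for $R=\lambda R_0+S\pi_0$, and no other bracket is.*

*Proof.* Put $\hat f(X,A)=f(XA)$. The product bracket of $\hat f$ and $\hat g$ is
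$$
\tfrac12\operatorname{Tr}\big(R(D\hat f)D\hat g\big)-\tfrac12\operatorname{Tr}\big(R(\nabla\hat f)\nabla\hat g\big)+\tfrac12\operatorname{Tr}\big(R(\nabla'\hat f)\nabla'\hat g\big),
$$
where $D$ acts on the variable $X$ and $\nabla,\nabla'$ act on $A$. Both $D\hat f$ and $\nabla\hat f$ are obtained by differentiating $f(Xe^{s\xi}A)$, so the first two terms cancel. Since $\nabla'\hat f=Df(XA)$, the third term is $\{f,g\}_{\lambda,S}(XA)$. This proves homogeneity.

If two bivector fields are homogeneous for $R$, the Sklyanin terms cancel in their difference, which is therefore $SL_n$-invariant. The matrix $\operatorname{diag}(2^{-m}\mathbf 1_k,\,2^k\mathbf 1_m)$ acts on the cell $[\mathbf 1_k\ Y]$ by $Y\mapsto2^nY$, so it multiplies every bivector at $Y=0$ by $4^n$. An invariant bivector field thus vanishes at $Y=0$, and by transitivity it vanishes everywhere. $\square$

## 5. Proof of the theorem

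**Every $\{\,,\}_{\lambda,S}$ is compatible.** By (2), the $t_v$ are log-canonical, hence so are the $x_v$.

To check (3), sum (2) with signs over the four factors of $\tau_{ab}$ in (1). The terms with $S$ cancel, because $h_{ab}+h_{a+1,b-1}=h_{a+1,b}+h_{a,b-1}$. Using $\operatorname{sgn}(s)-\operatorname{sgn}(s-1)=\delta_{s0}+\delta_{s1}$ for integers $s$, we get
$$
\begin{aligned}
\langle t_{ij},\tau_{ab}\rangle_{\lambda,S}
&=\tfrac\lambda2\Big[(\delta_{ia}-\delta_{i,a+1})(\delta_{jb}+\delta_{j,b-1})+(\delta_{ia}+\delta_{i,a+1})(\delta_{jb}-\delta_{j,b-1})\Big]\\
&=\lambda\big(\delta_{ia}\delta_{jb}-\delta_{i-1,a}\,\delta_{j+1,b}\big).
\end{aligned}
$$
Summed over the factors of $x_{ij}=t_{ij}\,t_{i-1,j+1}\cdots$, this telescopes to
$$\langle x_{ij},\tau_{ab}\rangle_{\lambda,S}=\lambda\,\delta_{ia}\delta_{jb}.$$
By Lemma 3 the bracket is compatible, and in particular Poisson. Together with Lemma 4, this proves (A).

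**Every compatible bracket is some $\{\,,\}_{\lambda,S}$.** Let $L=\{(i,j)\in V: i=1\text{ or }j=m\}$. It has two properties.

- The $h_u$ with $u\in L$ form a basis of $\mathfrak h$, because the pairs $\{i,k+j\}$ with $(i,j)\in L$ are the edges of a spanning tree on $[n]$.
- Every $t_v$ is a Laurent monomial in the $t_u$, $u\in L$, and the $\tau_w$, $w\in M$. Indeed, an index outside $L$ has the form $(a+1,b-1)$ with $(a,b)\in M$, and (1) gives $t_{a+1,b-1}=\tau_{ab}\,t_{a+1,b}\,t_{a,b-1}/t_{ab}$. The claim for $t_{ij}$ follows by induction on $i-j$.

Let $\{\,,\}$ be compatible, and take $\lambda$ from Lemma 3. By the first property, the numbers $\operatorname{Tr}(S(h_u)h_v)$ with $u,v\in L$ form an arbitrary skew-symmetric matrix, and this matrix determines $S$. So by (2) there is exactly one $S$ such that
$$\langle t_u,t_v\rangle=\langle t_u,t_v\rangle_{\lambda,S}\qquad(u,v\in L).$$
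Consider the difference $\{\,,\}-\{\,,\}_{\lambda,S}$. It vanishes on the pairs $(t_u,t_v)$ with $u,v\in L$. It also vanishes whenever one argument is some $\tau_w$, because both brackets satisfy (3) with the same $\lambda$. By the second property it vanishes on all pairs $(t_u,t_v)$. The $t_v$ are coordinates, so $\{\,,\}=\{\,,\}_{\lambda,S}$.

If $2\le k\le n-2$, then $M\ne\emptyset$, so (3) determines $\lambda$, and then $S$ is determined as above. Otherwise $M=\emptyset$, and the argument works with $\lambda=1$. This proves (B). $\blacksquare$

**Remark.** For a compatible bracket, (4) reads $\langle x_v,x'_w\rangle=\langle x_v,N\rangle$, so mutation preserves integrality of the constants. Hence $\{\,,\}_{\lambda,S}$ has integer constants in every extended cluster exactly when the right side of (2) is always an even integer.
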